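# Degrees of freedom of wireless X networks: one hop is a linear program, two hops are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-antenna layered Gaussian networks with arbitrary connectivity and generic constant gains. For one hop, we determine the whole degrees-of-freedom (DoF) region, for any number of users and any unicast or multicast demands. In particular, the Cadambe–Jafar outer bound for the M×N X network is tight. For two hops, we prove that it is undecidable whether the sum DoF of an X network equals a given rational number. For four hops, it is undecidable whether the sum DoF equals the min-cut. The converses hold for arbitrary nonlinear codes.

## 1. Introduction

### Model

We use the model of Wang, Gou and Jafar [1]. A network is a layered directed graph, with sources in the first layer and sinks in the last. Over n channel uses, node j receives

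$$Y_j=\sum_{i\to j}h_{ij}X_i+Z_j\in\mathbb C^n .$$

The gains are nonzero, constant and known to all nodes. The noises are independent standard complex Gaussians, and each transmitter has average power at most P. A source transmits a function of its messages, and a relay transmits a function of what it receives. By pipelining, we may let relays process whole blocks.

A message of rate d log P + o(log P) has DoF d. The DoF region is the closure of the set of achievable DoF tuples. In an **X network**, every source has an independent message for every sink. Its sum DoF is limsup C_sum(P)/log P as P→∞. All our statements also hold with liminf. "Almost all" refers to Lebesgue measure.

### Previous results

The sum capacity of a wired X network equals its min-cut [1]. For wireless X networks with two sources and two sinks, [1] exhibits the sum-DoF values 1, 4/3, 3/2, 5/3 and 2, and announces that there are no others. The underlying question is how to determine the DoF of a general network from its graph.

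*One hop.* Jafar and Shamai [2] treated the 2×2 X channel. For the fully connected M×N network, Cadambe and Jafar [3] proved an outer bound on the DoF region and showed that the sum DoF is MN/(M+N−1) for time-varying gains. Constant gains were handled in [4, 5]. Z. Wang [6] gave inner bounds that meet the outer bound in special cases. Also known are the region with one multicast message per transmitter [7] and the DoF of symmetric multicast X channels [8]. To my knowledge, the general region was open even with full connectivity.

*Several hops.* Shomorony and Avestimehr classified layered two-unicast networks [9]. They showed that fully connected K×K×K networks have K DoF [10], and characterized the K×K×K topologies that support K unicast DoF [11]. Kannan and Viswanath [12] gave approximations for general networks, with constant factors for X traffic.

*Undecidability.* Solvability of wired network coding is undecidable (Li [13]; see also Kühne and Yashfe [14]). So is membership in the closed entropy cone (Yashfe [15]), which is tied to wired capacity regions [16]. These results concern prescribed demands or entropy constraints. They do not cover sum rates under X traffic, where the wired problem is just max-flow.

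### New results

Consider a one-hop network with edge set E. Each message μ originates at one transmitter and is wanted by a nonempty set of its neighbours. Let 𝓜_i be the set of messages of transmitter i, and 𝓜^j the set wanted by receiver j. For a set A of messages, write d(A) = Σ_{μ∈A} d_μ.

**Theorem 1.** For every one-hop network and almost all gains, the DoF region is

$$\{d\ge 0:\ d(\mathcal M_i\cup\mathcal M^j)\le 1\ \text{ for every }(i,j)\in E\}. \tag{1}$$

For the fully connected X network, (1) is the outer bound of [3]. For arbitrary connectivity, linear programming duality shows that the sum DoF of a one-hop X network is the fractional edge domination number of its graph.

Now fix a finitely presented solvable group Γ₀ with undecidable word problem. Such a group exists by Kharlampovich [17].

**Theorem 2.** Fix L ≥ 2. From a word w in the generators of Γ₀, one can compute an L-hop X network and a rational number B such that:

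- if w ≠ 1 in Γ₀, the sum DoF equals B for almost all gains;
- if w = 1 in Γ₀, the sum DoF is less than B for all nonzero gains.

Hence it is undecidable whether a two-hop X network has a given generic sum DoF.

**Corollary 3.** No algorithm can, given a two-hop X network, output a finite set of rationals that contains its sum DoF for almost all gains. In particular, no analogue of the list {1, 4/3, 3/2, 5/3, 2} can be computed from the numbers of sources and sinks.

**Theorem 4.** From w one can compute a four-hop network with K sources, K sinks and min-cut K such that, for every choice of nonzero gains, the sum DoF equals K if and only if w ≠ 1. This holds both for X traffic and for K-unicast traffic.

### Methods

Theorem 1 is first proved for a designed channel, using the Cauchy–Vandermonde structure of cross-subspace alignment [18]. We then twist the monomial alignment of [3–5] so that generic scalar gains imitate the designed channel.

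The encoding of a group by three independent variables follows the partial Dowling geometries of [14, 15]. Our converse places independent copies of the sources on a van Kampen diagram, in the spirit of the inflation technique [19]. Theorem 1 is then used to realize this encoding in the sum DoF of a two-hop network.

## 2. Entropy tools

For converses, take a sequence of codes with P→∞ and error probability tending to zero. Put λ = n log P. The symbols ≈ and ≲ mean = and ≤ up to o(λ). After passing to a subsequence, every message satisfies H(W_μ) ≈ d_μλ for some d_μ. We write W_s for the tuple of all messages of source s. A message to an unreachable sink has DoF zero.

Let ⌊X⌋ be X with all real and imaginary parts rounded down. For a set R of nodes in one layer, call a random variable *external to R* if it is a function of the messages and of the noises at nodes outside R.

**Lemma 5.**

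(a) H(⌊X_i⌋) ≲ λ. If U is external to {j}, then I(U;Y_j) ≲ λ.

(b) Suppose j hears i, and U determines ⌊X_{i'}⌋ for every other node i' heard by j. Then H(⌊X_i⌋ | Y_j,U) ≈ 0.

(c) Suppose W is discrete, W and U are external to R, and U determines ⌊X_i⌋ for every i heard in R. Then H(W|U) ≲ H(W|Y_R,U).

*Proof.* A Gaussian-integer vector A of length n with 𝔼‖A‖² ≤ nσ has entropy at most n log(1+σ)+O(n). This gives the first claim in (a). The second is the Gaussian capacity bound.

In (b), the pair (Y_j,U) yields a Gaussian-integer estimate of ⌊X_i⌋ with total mean square error O(n). The error has entropy O(n).

In (c), U yields an estimate Ŝ of the noiseless part of Y_R with bounded error in each coordinate. Hence I(W;Y_R|U) ≤ h(Y_R−Ŝ) − h(Z_R) = O(n). ∎

The next lemma is a form of the outer bound of [3].

**Lemma 6.** In any layered network, let j hear the source i, and let A be a set of messages with H(W_A|Y_j) ≈ 0. Then d(𝓜_i ∪ A) ≤ 1.

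*Proof.* Let U consist of the messages of all other sources. Apply Lemma 5(c) to the whole first receiving layer. With Fano's inequality and data processing, it gives H(W_i | U,⌊X_i⌋) ≈ 0. Lemma 5(b) then gives H(W_i|U,Y_j) ≈ 0. Therefore

$$\lambda\gtrsim I(W_i,U;Y_j)\ge I(W_A;Y_j)+I(W_i;Y_j\mid W_A,U)\approx\big(d(A)+d(\mathcal M_i\setminus A)\big)\lambda .\qquad∎$$

## 3. One hop: proof of Theorem 1

Lemma 6 gives the converse. For achievability, it suffices to treat a rational point d_μ = k_μ/ℓ of (1), with k_μ and ℓ integers.

### Step 1: a designed channel

Choose pairwise disjoint sets Θ_μ of positive integers with |Θ_μ| = k_μ. Let K_i = Σ_{μ∈𝓜_i} k_μ.

A data vector u for transmitter i has one entry u_α for each α ∈ Θ_μ with μ ∈ 𝓜_i. That entry belongs to message μ. Let f be the polynomial of degree less than K_i with f(α) = u_α for all these α. Define the rational linear map

$$c_i(u)=\big(f(-1),\dots,f(-\ell)\big)^{\mathsf T}.$$

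For each edge e = (i,j), put

$$\pi_e(\theta)=\prod_{\mu\in\mathcal M_i\cap\mathcal M^j}\ \prod_{\alpha\in\Theta_\mu}(\theta-\alpha),\qquad T_e=\operatorname{diag}\Big(\frac1{\pi_e(-1)},\dots,\frac1{\pi_e(-\ell)}\Big).$$

**Lemma 7.** For each receiver j, the vector Σ_{e=(i,j)} T_e c_i(u_i) determines all entries of the u_i that belong to messages wanted by j.

*Proof.* Let f_i be the polynomial of u_i. Let Π be the product of the π_e over the edges into j. The given vector determines the values at −1,…,−ℓ of the polynomial

$$F=\sum_{e=(i,j)}f_i\,\Pi/\pi_e .$$

The summand for e has degree less than

$$K_i+\deg\Pi-\deg\pi_e=\ell\,d(\mathcal M_i\cup\mathcal M^j)\le\ell .$$

So F is determined. The roots of Π are simple. At a root α of π_e, we thus have F(α) = f_i(α)·(Π/π_e)(α), and the second factor is known and nonzero. ∎

### Step 2: generic gains imitate the designed channel

Fix an integer r ≥ 1 and a real η > 0. Let

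$$\mathcal A=\{0,\dots,r-1\}^E,\qquad \mathcal B=\{0,\dots,r\}^E,\qquad D=|\mathcal B|.$$

For an exponent vector a, write h^a = ∏_e h_e^{a_e} and T^{−a} = ∏_e T_e^{−a_e}. The matrices T_e commute, and their inverses have integer entries.

Kleinbock [20, Theorem 1.1] proved that a complex analytic map (f₁,…,f_{D−1}) has Diophantine exponent (D−2)/2 almost everywhere, provided that 1,f₁,…,f_{D−1} are linearly independent over ℝ. Apply this to the monomials h^b. For almost all h, there is c > 0 such that

$$\Big|\sum_{b\in\mathcal B}q_bh^b\Big|\ge c\,\|q\|_\infty^{-(D-2)/2-\eta}\qquad(0\ne q\in\mathbb Z^{\mathcal B}). \tag{2}$$

One full-measure set of gains works for all r and η.

For each a ∈ 𝒜, transmitter i takes a data vector u_i(a) with entries in {1,…,Q}. Set u_i(a) = 0 for a ∉ 𝒜. Let c₀ be a positive integer clearing the denominators of all the maps c_i and T_ec_i. Over ℓ channel uses, transmitter i sends

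$$X_i=\gamma c_0\sum_{a\in\mathcal A}h^a\,T^{-a}c_i(u_i(a)),\qquad \gamma=Q^{(D-2)/2+2\eta}.$$

This uses power O(Q^{D+4η}). Let 1_e be the unit exponent vector of e. Since T^{−a} = T^{−(a+1_e)}T_e, the noiseless signal at receiver j is

$$\gamma\sum_{b\in\mathcal B}h^b\Big[c_0T^{-b}\sum_{e=(i,j)}T_e\,c_i\big(u_i(b-1_e)\big)\Big]. \tag{3}$$

The bracketed vectors have integer entries of size O(Q). In each of the ℓ coordinates, (2) shows that distinct coefficient lists give points at distance at least c′Q^η, for some constant c′ > 0. The receiver therefore recovers all the bracketed vectors, with error probability tending to zero as Q→∞. It multiplies the b-th vector by T^b/c₀ and applies Lemma 7. Since 𝒜+1_e ⊆ ℬ, it obtains all its wanted data.

Give each message an independent random outer code over its data symbols. By Fano's inequality and the channel coding theorem, message μ achieves (1−o(1)) k_μ r^{|E|} log Q bits per ℓ channel uses. Its DoF is therefore at least

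$$d_\mu\,\frac{r^{|E|}}{(r+1)^{|E|}+4\eta}.$$

Letting r→∞ proves Theorem 1. ∎

## 4. From the word problem to a coding problem

An **instance** consists of a finite set 𝒳 of *sessions*, a finite set 𝒴 of *coders*, and subsets J(y) ⊆ 𝒳 and S(x) ⊆ 𝒴. Coder y sees the sessions in J(y). Session x must be recovered from the coders in S(x).

A **(k,ℓ)-code**, with 1 ≤ k ≤ ℓ, consists of rational ℓ×k matrices A_{yx} and rational k×ℓ matrices C_{xy} such that, for all vectors ξ_x,

$$g_y:=\sum_{x\in J(y)}A_{yx}\xi_x\quad\text{satisfies}\quad\sum_{y\in S(x)}C_{xy}\,g_y=\xi_x\quad(x\in\mathcal X). \tag{4}$$

An **entropic solution** at scale λ→∞ is a sequence of systems of random variables of the following kind. The finite variables W_x and a further variable ω are mutually independent. Each G_y is a discrete function of (W_{J(y)},ω). Finally,

$$H(W_x)\approx\lambda,\qquad H(G_y\mid\omega)\lesssim\lambda,\qquad H(W_x\mid G_{S(x)},\omega)\approx0 . \tag{5}$$

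**Proposition 8.** From w one can compute an instance such that:

(a) if w ≠ 1, it has (k,ℓ)-codes with k/ℓ arbitrarily close to 1;

(b) if w = 1, it has no entropic solution.

### Construction

Let Γ be the free product of Γ₀ with an infinite cyclic group ⟨τ⟩, and put u = wτw⁻¹τ⁻¹. If w = 1, then u = 1 in Γ.

The group Γ maps onto the solvable group Λ = (⊕_{Γ₀}ℤ)⋊Γ₀, with τ going to the basis vector δ₁. The image of u is δ_w−δ₁. If w ≠ 1, this has infinite order.

By adding symbols for inverses and for prefixes of words, compute a presentation of Γ with these properties:

- The finite generating set Σ contains two distinct symbols e and u, which represent the identity and the element u.
- Every relation has the form ab = c with a,b,c ∈ Σ.
- The relations include ae = a and ea = a for every a ∈ Σ.

Form a 2-complex 𝒦 with vertices 1, 2, 3. For each a ∈ Σ it has edges a₁₂, a₂₃ and a₁₃, where a_{ij} goes from i to j. For each relation ab = c it has a triangle with sides a₁₂, b₂₃, c₁₃.

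Contract the spanning tree {e₁₂,e₂₃}. The relations involving e then identify a₁₂, a₂₃ and a₁₃ in the fundamental group. So π₁(𝒦) = Γ, and the loop u₁₂e₁₂⁻¹ represents u.

There are three *main sessions* x₁, x₂, x₃. The *main coders* are the edges of 𝒦 and three further coders o₁, o₂, o₃. The coder a_{ij} sees x_i and x_j, and o_i sees x_i. Introduce the following *rules* y ⇐ y′,y″, and call y the *head* of the rule.

- **R1.** For each triangle and each of its sides: that side ⇐ the other two sides.
- **R2.** For each edge y with ends i and j, in either order: o_i ⇐ y, o_j.
- **R3.** o₂ ⇐ e₁₂, u₁₂.

For each rule ρ, add a session t_ρ, called its *tag*. The tag is seen by the head of ρ and by a new *tag coder* that sees nothing else. No other coder sees it. Define the decoding sets as follows.

- S(x_i) consists of o_i and all tag coders.
- S(t_ρ) consists of the three coders in ρ and all tag coders except that of t_ρ.

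### Proof of (a)

Solvable groups are amenable. By Følner's criterion, there are finite nonempty sets F₀ ⊂ Λ such that F = ⋃_{a∈Σ} aF₀ has |F₀|/|F| arbitrarily close to 1. Put k = |F₀| and ℓ = |F|.

Regard each ξ_x as an element of the group ring ℚ[Λ] supported on F₀. Write ξ_i for ξ_{x_i}, and define

$$f_{a_{ij}}=\xi_i-a\xi_j,\qquad f_{o_i}=\xi_i .$$

These elements are supported on F. A main coder y outputs f_y plus the sum of the tags it sees. A tag coder outputs its tag.

In every rule, f_y is a linear function of f_{y′} and f_{y″}:

- For R1, we have f_{a₁₂} + a f_{b₂₃} = f_{c₁₃}, and a is invertible.
- For R2, use the definition of f_{a_{ij}} and the invertibility of a.
- For R3, we have f_{e₁₂} − f_{u₁₂} = (u−1)ξ₂. Since u has infinite order, multiplication by u−1 is injective on ℚ[Λ].

The decoder for t_ρ subtracts the known tags and obtains f_{y′}, f_{y″} and f_y+ξ_{t_ρ}. It computes f_y and recovers ξ_{t_ρ}. The decoder for x_i subtracts the tags from the output of o_i. All these operations are linear over ℚ, so they give a (k,ℓ)-code. ∎

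### Proof of (b)

Suppose there is an entropic solution. Write W_i for W_{x_i}, and let Ω consist of ω and all tag variables.

**Every rule holds in entropy.** Let y ⇐ y′,y″ be a rule with tag t. Let C consist of G_{y′}, G_{y″}, ω and all tag variables except W_t. Then C is independent of W_t, and (5) gives H(W_t|G_y,C) ≈ 0. Hence I(G_y;W_t|C) ≈ λ. Since H(G_y|C) ≲ λ, we get

$$H(G_y\mid G_{y'},G_{y''},\Omega)=H(G_y\mid C)-I(G_y;W_t\mid C)\approx0 . \tag{6}$$

Also, G_{o_i} is a function of (W_i,Ω), and H(W_i|G_{o_i},Ω) ≈ 0. Rules R2 and R3 therefore give

$$H(W_i\mid G_y,W_j,\Omega)\approx0\quad\text{for each edge }y\text{ with ends }i,j, \tag{7}$$

$$H(W_2\mid G_{e_{12}},G_{u_{12}},\Omega)\approx0. \tag{8}$$

**Copying the sources onto a diagram.** Since w = 1, the loop u₁₂e₁₂⁻¹ is null-homotopic in 𝒦. Van Kampen's lemma (see [21]) provides a finite contractible planar 2-complex Δ with a map to 𝒦. The map takes vertices to vertices, edges to edges and faces to triangles, and it takes the boundary path to this loop. In particular, the two boundary edges have the same endpoints.

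Let Δ have n₀ vertices, n₁ edges and n₂ faces. Then n₀−n₁+n₂ = 1. The diagram does not depend on λ.

To each vertex p of Δ lying over i, assign a copy W^p of W_i. Take these copies independent of each other and of a single shared Ω. If an edge ε with ends p,q lies over y = a_{ij}, define G^ε by applying the function that defines G_y to (W^p,W^q,Ω). Let **G** be the tuple of all G^ε.

The vertices of any one edge or face lie over distinct vertices of 𝒦. So the variables on that edge or face, together with Ω, have exactly their original joint distribution. The same is true for the pair of boundary edges. Thus (6) holds on every face, (7) holds on every edge, and (8) holds on the boundary.

**A lower bound.** By (8), the pair (**G**,Ω) determines the variable at one boundary vertex, up to entropy o(λ). By (7) and connectedness, it determines every W^p in the same sense. Hence

$$H(\mathbf G\mid\Omega)\gtrsim n_0\lambda .$$

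**An upper bound.** Every nonempty set of faces has an edge lying on exactly one of them. Indeed, its boundary modulo 2 is nonzero because Δ is contractible, and each edge lies on at most two faces because Δ is planar.

Repeatedly delete such an edge together with its face. At each step the other two sides of that face are still present. By (6), the entropy of the remaining edge variables given Ω changes by o(λ). After n₂ steps, n₁−n₂ = n₀−1 edges remain. By (5),

$$H(\mathbf G\mid\Omega)\lesssim(n_0-1)\lambda .$$

The two bounds contradict each other. ∎

## 5. Two hops: proof of Theorem 2

Take the instance of Proposition 8, and put m = |𝒳| ≥ 3. Under X traffic, a source may send at any rate to any sink. We build a network whose sum DoF reaches B only when the rates and destinations are the intended ones.

### 5.1 The network

**The core.** For each c in the disjoint union 𝒳 ⊔ 𝒴, create sources v_c and p_c, relays b_c and r_c, and sinks z_c and z′_c. Their edges are

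$$v_c\to b_c,\qquad p_c\to r_c,\qquad b_c\to z'_c,\qquad b_c\to z_c,\qquad r_c\to z_c .$$

Make each x ∈ 𝒳 a source and each y ∈ 𝒴 a relay. Add the edges

$$x\to b_x,\qquad x\to y\ \ (x\in J(y)),\qquad y\to z_x\ \ (y\in S(x)),\qquad y\to z_y .$$

The intended traffic is as follows.

| Core source | Target DoF | Intended sink |
|---|---|---|
| x | 1/m | z′_x |
| v_x | 1−1/m | z′_x |
| p_x | 1/m | z_x |
| v_y | 1/m | z′_y |
| p_y | 1−1/m | z_y |

For every c, the targets of v_c and p_c sum to 1.

**Rate gadgets.** Give each core source s its own gadget, with κ auxiliary sources, ν auxiliary relays and ν auxiliary sinks. Each auxiliary relay hears s and all κ auxiliary sources. The j-th auxiliary relay is joined to the j-th auxiliary sink by a point-to-point link. Choose

$$(\kappa,\nu)=\begin{cases}(m-1,\,2)&\text{if the target of }s\text{ is }1/m,\\(1,\,m)&\text{if the target of }s\text{ is }1-1/m.\end{cases}$$

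In both cases κ+ν−1 = m and κ(ν−1) = m−1, and the target is (ν−1)/m.

There are 3m+2|𝒴| core sources. Put

$$B=(3m+2|\mathcal Y|)\,(2-1/m).$$

### 5.2 Achievability

**Lemma 9.** If the instance has a (k,ℓ)-code, the sum DoF is at least B−(1−k/ℓ) for almost all gains.

*Proof.* In the first hop, each core source multicasts one message, at its target DoF, to all adjacent core relays. Each auxiliary source sends a separate message of DoF 1/m to each relay of its gadget.

These demands satisfy (1). A core relay wants everything sent by the sources it hears, and the total is at most 1. An auxiliary relay wants a total of κ/m, and each source it hears sends a further (ν−1)/m. Theorem 1 therefore supports this traffic, up to an arbitrarily small loss. The auxiliary relays decode and forward.

In the second hop, the core uses blocks of mℓ channel uses. Each block is split into m slots of length ℓ, indexed by 𝒳. Reduce the DoF of source x to k/(mℓ). All relays that have decoded its message re-encode it with the same Gaussian-channel codebook, obtaining a vector ξ_x ∈ ℂ^k per block. Pad vectors of length k with zeros to fill a slot. The relays transmit as follows.

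- Relay b_x sends ξ_x in slot x, and the data of v_x in the other slots.
- Relay r_x sends the data of p_x in slot x.
- Relay y computes g_y. In each slot x with y ∈ S(x), it sends −(h_{b_x z_x}/h_{y z_x}) C_{xy}g_y. It is silent in the other slots. Its block is a linear image of g_y, so it lies in a fixed ℓ-dimensional subspace V_y of ℂ^{mℓ}.
- Relay b_y sends the data of v_y in V_y.
- Relay r_y sends the data of p_y in the orthogonal complement of V_y.

A constant scaling meets the power constraints.

Each sink z′_c hears only b_c. At z_x, identity (4) cancels ξ_x in slot x, leaving the data of p_x plus noise. At z_y, projection onto the orthogonal complement of V_y leaves the data of p_y plus noise.

At its target, a core source and its gadget together contribute (ν−1+κν)/m = 2−1/m. Only the m sources x fall short, each by (1−k/ℓ)/m. ∎

### 5.3 Converse

**Lemma 10.** For all nonzero gains, the sum DoF is at most B. If it equals B, the instance has an entropic solution.

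*Proof.* Take a sequence of codes attaining the sum DoF.

**Step 1: the rates are forced.** Consider the gadget of s. Let T be the total DoF of s. Let d_{sj} and d_{aj} be the DoF sent to auxiliary sink j by s and by auxiliary source a. Put σ = Σ_{a,j} d_{aj}.

By data processing, the messages for auxiliary sink j have entropy o(λ) given the signal received by auxiliary relay j. Lemma 6 gives

$$T+\sum_a d_{aj}\le1,\qquad \sum_{j'}d_{aj'}+\sum_{a'}d_{a'j}-d_{aj}+d_{sj}\le1 .$$

Sum the first inequality over j and the second over (a,j). This yields

$$\nu T+\sigma\le\nu,\qquad m\sigma+\kappa\sum_jd_{sj}\le\kappa\nu .$$

Consequently,

$$T+\sigma\le1+(1-1/\nu)\sigma\le1+\kappa(\nu-1)/m=2-1/m .$$

Summing over the gadgets shows that the sum DoF is at most B.

Assume from now on that it equals B. Then equality holds in every gadget. This forces σ = κν/m, all d_{sj} = 0, and T = (ν−1)/m. So each core source has exactly its target DoF, and all of it goes to core sinks.

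Let **W** = (W_x)_{x∈𝒳}, let ω consist of all first-hop noises, and put G_y = ⌊X_y⌋. Then G_y is a function of (W_{J(y)},ω), and H(W_x) ≈ λ/m. We verify the rest of (5) at scale λ/m.

**Step 2: the sinks z_c learn almost nothing about W.** Fix c, and drop it from the subscripts of v, p, b, z and z′. The only core sink reached by p is z, so H(W_p|Y_z) ≈ 0.

Put U = (**W**,ω,W_p). This determines the signal of every relay heard by z or z′, except b. The only core sinks reached by v are z and z′. Lemma 5(c) thus gives H(W_v|U,⌊X_b⌋) ≈ 0, and Lemma 5(b) then gives H(W_v|U,Y_z) ≈ 0. By Lemma 5(a) and the chain rule,

$$\lambda\gtrsim I(W_p;Y_z)+I(\mathbf W,\omega;Y_z\mid W_p)+I(W_v;Y_z\mid U).$$

The first and third terms sum to H(W_p)+H(W_v)+o(λ) ≈ λ. So the middle term is o(λ). Since W_p is independent of (**W**,ω), we obtain

$$I(\mathbf W,\omega;\,Y_{z_c},W_{p_c})\approx0 . \tag{9}$$

**Step 3: the coders in S(x) determine W_x.** By (9), every message from x to a sink z_c has DoF zero. The only other core sink reached by x is z′_x, which hears only b_x. Lemma 5(c) gives

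$$H(W_x\mid\lfloor X_{b_x}\rfloor)\approx0 .$$

Apart from b_x, the sink z_x hears only r_x and the relays in S(x). Lemma 5(b) therefore gives

$$H(W_x\mid G_{S(x)},\omega,Y_{z_x},W_{p_x})\approx0 .$$

The tuple (W_x,G_{S(x)},ω) is a function of (**W**,ω). By (9), removing (Y_{z_x},W_{p_x}) from the conditioning costs o(λ). Hence H(W_x|G_{S(x)},ω) ≈ 0.

**Step 4: each coder has small entropy.** The sink z_y hears only y, b_y and r_y. The signals of the last two are functions of U′ = (W_{p_y},W_{v_y},ω). By Lemma 5(a) and (b),

$$\lambda\gtrsim I(W_{p_y};Y_{z_y})+I(G_y;Y_{z_y}\mid U')\approx(1-1/m)\lambda+H(G_y\mid U').$$

By independence, H(G_y|U′) = H(G_y|ω). So H(G_y|ω) ≲ λ/m, which completes (5). ∎

Proposition 8 and Lemmas 9 and 10 prove Theorem 2 for L = 2. For larger L, append a point-to-point path of length L−2 to every sink. The converse persists by data processing, and achievability persists by decoding and forwarding. ∎

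### Proof of Corollary 3

Suppose such an algorithm exists. Given w, run it on the network above. Compute a rational δ > 0 such that no listed value lies in (B−δ,B).

Now run two searches in parallel. One looks for a derivation of w = 1 from the relations of Γ₀. The other looks for a (k,ℓ)-code with 1−k/ℓ < δ. By Proposition 8(a), at least one search ends.

If a code is found, Lemmas 9 and 10 place the sum DoF in (B−δ,B] for almost all gains. It must then equal B, so w ≠ 1 by Theorem 2. This decides the word problem of Γ₀, a contradiction. ∎

## 6. Attaining the min-cut: proof of Theorem 4

Use the same instance. For each x ∈ 𝒳, create sources x and p_x and sinks z′_x and z_x. Thus K = 2m. Place the coders y in layer 2, and add:

- a path x → α_{xy} → y whenever x ∈ J(y);
- a path y → β_{yx} → z_x whenever y ∈ S(x);
- a path of length 3 from x to a new relay b_x, with edges b_x → z′_x and b_x → z_x;
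- a path of length 4 from p_x to z_x.

The interior nodes of all these paths are new. The last two items contain K vertex-disjoint source–sink paths, so the min-cut is K. The unicast pairs are (x,z′_x) and (p_x,z_x). By Lemma 6, each source carries at most one DoF, so the sum DoF is at most K.

**Suppose w ≠ 1.** Take a (k,ℓ)-code and use blocks of length ℓ. Source x sends ξ_x, padded with zeros, and p_x sends ℓ data symbols.

Relay α_{xy} applies A_{yx} and compensates for the gains on its two edges. Then y receives g_y plus noise, and forwards it. Relay b_x transmits ξ_x plus noise, obtained by amplify-and-forward along its path. Relay β_{yx} applies C_{xy}, scaled so that its contribution at z_x is −h_{b_x z_x}C_{xy}g_y plus noise. The path from p_x uses amplify-and-forward.

By (4), all interference at z_x cancels. The noise variances are bounded independently of P. So the unicast sum DoF is at least m+mk/ℓ, which can be made arbitrarily close to K.

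**Suppose the sum DoF under X traffic is K.** Then every source has DoF 1. Since p_x reaches only z_x, we have I(W_{p_x};Y_{z_x}) ≈ λ.

Let **W** = (W_x)_{x∈𝒳}. Let ζ consist of the noises at the relays β_{yx}, and let ω consist of the noises at all other relays. Lemma 5(a) and the chain rule give

$$I(\mathbf W,\omega,\zeta;\,Y_{z_x},W_{p_x})\approx0\qquad(x\in\mathcal X). \tag{10}$$

As in Step 3 above, it follows that H(W_x|⌊X_{b_x}⌋) ≈ 0.

Fix x, and let R = {β_{yx} : y ∈ S(x)}. The tuple (Y_R,ω,W_{p_x}) determines all signals heard by z_x except that of b_x. Lemma 5(b) gives

$$H(W_x\mid Y_R,\omega,Y_{z_x},W_{p_x})\approx0 .$$

Since Y_R is a function of (**W**,ω,ζ), equation (10) gives H(W_x|Y_R,ω) ≈ 0.

Put G_y = ⌊X_y⌋, a function of (W_{J(y)},ω). Lemma 5(c) gives H(W_x|G_{S(x)},ω) ≈ 0, and Lemma 5(a) gives H(G_y) ≲ λ. This is an entropic solution, so w ≠ 1.

Unicast traffic is a special case of X traffic, so both versions of the theorem follow. ∎

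## 7. Scope

The undecidability results concern exact values, and the number of terminals grows with w. They do not rule out approximation to a prescribed accuracy, or a classification for a fixed number of terminals. In particular, we neither prove nor disprove the five-value classification announced in [1] for two sources and two sinks.

## References

1. C. Wang, T. Gou, S. A. Jafar, *Multiple unicast capacity of 2-source 2-sink networks*, arXiv:1104.0954.
2. S. A. Jafar, S. Shamai, *Degrees of freedom region for the MIMO X channel*, IEEE Trans. Inf. Theory 54 (2008).
3. V. R. Cadambe, S. A. Jafar, *Degrees of freedom of wireless X networks*, arXiv:0711.2824.
4. A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, A. K. Khandani, *Real interference alignment: exploiting the potential of single antenna systems*, IEEE Trans. Inf. Theory 60 (2014).
5. M. A. Maddah-Ali, *On the degrees of freedom of the compound MIMO broadcast channels with finite states*, arXiv:0909.5006.
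6. Z. Wang, *Real interference alignment and degrees of freedom region of wireless X networks*, arXiv:1109.2944.
7. L. Ke, A. Ramamoorthy, Z. Wang, H. Yin, *Degrees of freedom region for an interference network with general message demands*, arXiv:1101.3068.
8. J. Hachem, U. Niesen, S. Diggavi, *Degrees of freedom of cache-aided wireless interference networks*, arXiv:1606.03175.
9. I. Shomorony, A. S. Avestimehr, *Two-unicast wireless networks: characterizing the degrees-of-freedom*, arXiv:1102.2498.
10. I. Shomorony, A. S. Avestimehr, *Degrees of freedom of two-hop wireless networks: everyone gets the entire cake*, IEEE Trans. Inf. Theory 60 (2014).
11. I. Shomorony, A. S. Avestimehr, *A generalized cut-set bound for deterministic multi-flow networks and its applications*, arXiv:1404.4995.
12. S. Kannan, P. Viswanath, *Capacity of multiple unicast in wireless networks: a polymatroidal approach*, arXiv:1111.4768.
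13. C. T. Li, *Undecidability of network coding, conditional information inequalities, and conditional independence implication*, IEEE Trans. Inf. Theory 69 (2023).
14. L. Kühne, G. Yashfe, *On entropic and almost multilinear representability of matroids*, arXiv:2206.03465.
15. G. Yashfe, *On the recognition problem for limits of entropy functions*, arXiv:2509.06302.
16. T. Chan, A. Grant, *Dualities between entropy functions and network codes*, IEEE Trans. Inf. Theory 54 (2008).
17. O. Kharlampovich, *A finitely presented solvable group with unsolvable word problem*, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981).
18. Z. Jia, H. Sun, S. A. Jafar, *Cross subspace alignment and the asymptotic capacity of X-secure T-private information retrieval*, IEEE Trans. Inf. Theory 65 (2019).
19. E. Wolfe, R. W. Spekkens, T. Fritz, *The inflation technique for causal inference with latent variables*, J. Causal Inference 7 (2019).
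20. D. Kleinbock, *Baker–Sprindžuk conjectures for complex analytic manifolds*, arXiv:math/0210369.
21. J. McCammond, D. Wise, *Fans and ladders in small cancellation theory*, Proc. London Math. Soc. 84 (2002).
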